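# From an exactly λ-free algebra to a λ-proj-separable one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that a non-free λ-free abelian group of cardinality λ yields a non-free λ-separable one. We extend this to every variety with fewer than λ operations, and to modules over every ring, with retracts in place of direct summands. The main step is a proof of the Mekler–Shelah conjecture characterizing the cardinals that carry an essentially non-free almost free algebra. For groups, rings and modules, the essentially non-free examples can be made separable by free factors. It follows that non-free almost free groups and non-free almost free abelian groups exist in the same uncountable cardinals.

## §0 Introduction

**Convention.** λ is a regular uncountable cardinal and $\mathcal V$ is a variety with finitary operations. We assume that $\mathcal V$ has fewer than λ operations, or that it is the variety of left modules over a ring of any size. $F(X)$ is the free algebra on $X$, the free product is $*$, and $\langle X\rangle$ is the subalgebra generated by $X$. The empty algebra is allowed when there are no constants.

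Shelah [Sh161] characterized the existence of a non-free almost free abelian group of cardinality λ by means of λ-systems. Mekler and Shelah [MkSh251] showed that such a group can be taken strongly λ-free. The main theorem of [Sh521] says that it can be taken λ-separable.

For other varieties, Theorems 2.2 and 2.3 of [Sh521] do not start from an almost free algebra. They assume a λ-system of height $n$ and a construction principle with the same $n$. Mekler and Shelah [MkSh366, §1] conjectured that every essentially non-free almost free algebra gives such a system together with the principle $\mathrm{CP}_n$. That it gives $\mathrm{CP}_1$ is due to Eklof and Mekler [EM2]. For recent constructions of separable modules under additional set-theoretic hypotheses, see [CoPo].

We prove the conjecture, and with it the general form of Shelah's theorem (1.2 and 1.3). In §2 we replace retracts by free factors when $\mathcal V$ has a quasigroup term, and for every $\mathcal V$ when λ carries an almost free system of height one. We do not know whether this replacement is always possible. The appendix proves the facts about λ-systems that we need, keeping track of the height.

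**Explanation of the proof of the main theorem.** Along each branch η of a λ-set of height $n$, we cut the given algebra down to a countably generated pair $H\subseteq L$ which is not stably free. The algebra $H$ is generated by $n$ countable pieces. These give both $\mathrm{CP}_n$ and a countable set $s_\eta$.

The difficulty is to show that the family of the $s_\eta$ is almost free, since we cannot use quotients or rank. It is enough to show that the $n$ pieces cannot be distributed among a finite chain of elementary submodels, all omitting η. If they could, $H$ would be *tame* (Main Fact G), and $L$ would be stably free over it. Chains of this kind come from Davies trees; Milovich [Mi] uses them to study projective Boolean algebras.

In the other direction we follow the construction of [Sh521].

**0.1 Definition.** A homomorphism $A\to B$ is *free* if $B=A*F(Z)$ for some $Z$, called a *basis over* $A$. It is *stably free*, written $A\mid B$, if $A\to B*F(U)$ is free for some $U$.

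**0.2 Observation.**

1. Stably free maps are injective. Free maps and stably free maps are each closed under pushouts and under continuous well-ordered composition.
2. If $A\to B\to C$, $A\mid C$ and $B\mid C$, then $A\mid B$.
3. If $A\mid B$ and $B$ is generated over $A$ by $\kappa\ge\aleph_0$ elements, we can take $|U|=\kappa$.
4. Let κ be regular and uncountable, and call some pairs $i<j<\kappa$ bad. Suppose every club has two consecutive points forming a bad pair. Then some club, with increasing enumeration $e$, has $(e(i),e(i+1))$ bad for stationarily many $i$.

*Proof.* (1) Use retractions for injectivity, and accumulate the sets $U$ along a chain.

(2) For large $U$, the algebra $C*F(U)$ is free over both $A$ and $B$.

(3) Close a generating set under supports in $U$ and in $Z$.

(4) The set of $i$ having a bad partner $j(i)>i$ is stationary. Take a club closed under $j$, and adjoin $j(i)$ for each such $i$ in it. ∎

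## §1 Proving λ-proj-separability

**1.1 Definition.**

1. An algebra is *almost free* (in λ) if it is the union of a continuous increasing chain $\langle G_\alpha:\alpha<\lambda\rangle$ of free subalgebras, each with fewer than λ generators. An algebra $G$ is *essentially free* if $F(\emptyset)\mid G$.
2. An algebra is *λ-proj-separable* if every subset of size $<\lambda$ lies in a free subalgebra which is a retract. It is *λ-separable* if that free subalgebra can be taken to be a factor in a free product decomposition.
3. $\mathrm{CP}_n$ says that there are a countably generated free algebra $L$ and distinct $b_{\ell,k}\in L$ $(\ell<n,\ k<\omega)$ with two properties. Every set of $b$'s which, for some ℓ, contains only finitely many $b_{\ell,k}$ extends to a basis of $L$. The subalgebra $H$ generated by all the $b$'s satisfies $H\nmid L$.
4. $\mathrm{Sys}_n(\lambda)$ says that there is an almost free family of countable sets based on a λ-system of height $n$ (see 3.1).

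Replacing $L$ by $L*F(\omega)$ shows that (3) agrees with the definition in [MkSh366]. Merging blocks shows that $\mathrm{CP}_{n+1}$ implies $\mathrm{CP}_n$.

**1.2 Main Theorem.** *The following are equivalent.*

- (α) *$\mathcal V$ has an essentially non-free algebra which is almost free in λ.*
- (β) *For some $n\ge1$, both $\mathrm{CP}_n$ and $\mathrm{Sys}_n(\lambda)$ hold.*
- (γ) *$\mathcal V$ has $2^\lambda$ pairwise non-isomorphic essentially non-free algebras which are almost free in λ and λ-proj-separable.*

For countable vocabularies, (β)⇒(α) is [MkSh366, Theorem 1.1], and (α)⇒(β) is the conjecture stated after it.

*Proof.* Clearly (γ) implies (α).

### From (α) to (β)

Let $G^\circ=\bigcup G^\circ_\alpha$ witness (α). After passing to a club, choose a continuous chain of nonempty sets $\Gamma_\alpha$ of size $<\lambda$ generating $G^\circ_\alpha$. Let $\Gamma$ be their union. Take new variables $\Phi=\{\varphi_{g,k}:g\in\Gamma,\ k<\omega\}$ and put $G=G^\circ*F(\Phi)$. This algebra is not free.

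Call a subalgebra *standard* if it has the form
$$\widehat\Delta=\langle g,\varphi_{g,k}:g\in\Delta,\ k<\omega\rangle,\qquad \Delta\subseteq\Gamma,\quad|\Delta|<\lambda .$$
Put $G_\alpha=\widehat{\Gamma_\alpha}$. On a club we have $G_\alpha=G_\alpha^\circ*F(\varphi_{g,k}:g\in\Gamma_\alpha,\ k<\omega)$. For modules this is clear. Otherwise the right sides form a continuous direct system of algebras of size $<\lambda$ with limit $G$, so they embed in $G$ on a club. Thus we may assume that every $G_\alpha$ is free.

**Fact A.** *After passing to a club, for $\alpha<\beta$ and finite $x\subseteq G_\alpha$ we have $F(x)\mid G_\alpha$ if and only if $F(x)\mid G_\beta$.*

*Proof.* Suppose first that there are fewer than λ operations. Let $S_x=\{\alpha:x\subseteq G_\alpha,\ F(x)\mid G_\alpha\}$.

Suppose $S_x$ is stationary and $u$ is finite. For $\alpha\in S_x$, choose a finite part $y$ of a basis of $G_\alpha$ with $x\cup u\subseteq\langle y\rangle$. By Fodor's lemma, one $y=y(x,u)$ occurs stationarily often. Then $S_y$ is stationary, and $F(x)\mid\langle y\rangle$ by 0.2(2).

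For club many α, $G_\alpha$ is closed under this operation, and $\alpha\notin S_x$ whenever $x\subseteq G_\alpha$ and $S_x$ is nonstationary. Fix such an α and $x\subseteq G_\alpha$ with $S_x$ stationary. Put $x_0=x$ and $x_{k+1}=y(x_k,u_k)$, where $u_k$ is a finite part of a fixed basis of $G_\alpha$ with $x_k\subseteq\langle u_k\rangle$. Then
$$F(x)\mid\bigcup_k\langle x_k\rangle=\Big\langle\bigcup_k u_k\Big\rangle\mid G_\alpha .$$
So on this club, $F(x)\mid G_\alpha$ holds exactly when $S_x$ is stationary.

For modules, Eilenberg's trick shows that $F(x)\mid G_\alpha$ means that $F(x)\to G_\alpha$ is a split embedding. This passes from $G_\beta$ to $G_\alpha$. For each finite $u\subseteq\Gamma\cup\Phi$, Fodor's lemma gives $\xi(u)$ such that unboundedly many $G_\beta$ have a direct summand between $\langle u\rangle$ and $G_{\xi(u)}$. Let α be a limit ordinal closed under ξ. A finitely generated summand of $G_\alpha$ is then a summand of these intermediate modules. Hence it is a summand of unboundedly many $G_\beta$, and so of every $G_\beta$ with $\beta>\alpha$. ∎

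**Notation.** A finite $x\subseteq G$ is *independent* if $F(x)\mid G_\alpha$ whenever $x\subseteq G_\alpha$. An infinite set is independent if its finite subsets are.

A subalgebra $K$ is *closed* if it has fewer than λ generators and each of its finite subsets lies in $\langle x\rangle$ for a finite independent $x\subseteq K$. A set $Z$ disjoint from $K$ is *independent over* $K$ if $x\cup Z$ is independent for all such $x$.

A set $\Psi\subseteq\Phi$ is *fresh* for $K$ if $K\subseteq\langle G^\circ\cup(\Phi\setminus\Psi)\rangle$. The sets $Z$ and $\Psi$ below have size $<\lambda$.

**Fact B.** *Let $K\subseteq D$ be closed.*

1. *If $y$ is finite and independent, a finite $x\subseteq\langle y\rangle$ is independent if and only if $F(x)\mid\langle y\rangle$.*
2. *If $Z$ is independent over $K$, then $\langle K,Z\rangle=K*F(Z)$ is closed. Moreover, $Z\sqcup Z'$ is independent over $K$ if and only if $Z'$ is independent over $\langle K,Z\rangle$.*
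3. *If the finite sets $z,z'$ are each independent over $K$ and $z\subseteq\langle K,z'\rangle$, then $\langle K,z\rangle\mid\langle K,z'\rangle$.*
4. *Every basis of $D$ over $K$, and every set fresh for $K$, is independent over $K$.*
5. *If $K,D$ are standard and $K\mid D$, then $D$ is free over $K$.*

*Proof.* Part (1) follows from 0.2(1),(2). By (1) and a pushout, if $x\sqcup z$ is independent and $x'\subseteq\langle x\rangle$ is independent, then $x'\sqcup z$ is independent. So independence over $K$ can be tested on cofinally many $\langle x\rangle$. This gives (2).

For (3), take a finite independent $x\subseteq K$ with $z\subseteq\langle x,z'\rangle$, apply (1), and push out along $F(x)\to K$.

For (4), let $x\subseteq K$ be finite and independent, and let $z$ be a finite part of the basis. Starting from $\langle x,z\rangle$, interleave a chain of algebras of this form with a chain of algebras $\langle y_k\rangle$, where $y_k\subseteq D$ is finite and independent. Both chains have stably free inclusions, and they have the same union. By 0.2, $F(x\sqcup z)\mid\langle y_0\rangle$, as required.

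If ψ is finite and fresh, then for large α we have $G_\alpha=G'*F(\psi)$ with $x\subseteq G'$. Hence $F(x)\mid G'$ and $F(x\sqcup\psi)\mid G_\alpha$.

For (5), write $K=\widehat{\Delta_0}$ and $D=\widehat\Delta$, where we may assume $\Delta_0\subsetneq\Delta$. Take Ψ fresh for $D$ of size $|\Delta\setminus\Delta_0|+\aleph_0$. By 0.2(3), $\langle D,\Psi\rangle$ is free over $K$. A permutation of Φ induces an automorphism of $G$ which fixes $K$ and maps $\langle D,\Psi\rangle$ onto $D$. ∎

**Definition.** A finite $u\subseteq G$ is *tame over* a closed $K$ if $u\subseteq\langle K,z\rangle$ for some finite $z$ independent over $K$. We call $K$ *tame* if it is closed and every finite subset of $G$ is tame over it.

**Fact C.** *Let $H\subseteq K$ be closed.*

1. *Suppose $x\subseteq K\cap\langle H,w\rangle$ is finite, where $w$ is finite, independent over $H$ and tame over $K$. For any infinite Ψ fresh for $K$, there is a finite $w'\subseteq\langle K,\Psi\rangle$, independent over $H$, with $x\subseteq\langle H,w'\rangle$. Also, $x\cup z$ is tame over $H$ for every finite $z$ independent over $K$.*
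2. *If $K$ is tame and its finite subsets are tame over $H$, then $H$ is tame. In particular, if $K$ is tame and $H\mid K$, then $H$ is tame.*
3. *If $H,K$ are tame and $K$ is countably generated over $H$, then $H\mid K$.*
4. *If $Z$ is independent over $K$, and $H$, $K$ and $\langle K,Z\rangle$ are tame, then $\langle H,Z\rangle$ is tame.*

*Proof.* (1) Let $w\subseteq\langle K,v\rangle$ with $v$ finite and independent over $K$. An injection $v\to\Psi$ induces an embedding over $K$, which preserves independence by B(1). Let $w'$ be the image of $w$.

Given $z$, choose Ψ fresh for $\langle K,z\rangle$. Then $z$ is independent over $\langle K,\Psi\rangle\supseteq\langle H,w'\rangle$. So $w'\sqcup z$ is independent over $H$.

(2) The first assertion follows from (1). For the second, apply B(4) to a basis of $\langle K,\Psi\rangle$ over $H$, for a sufficiently large fresh Ψ.

(3) Let Ψ be countably infinite and fresh for $K$. For finite $x\subseteq K$ and $\psi\subseteq\Psi$, apply (1) with $\Psi\setminus\psi$. Then $w'\sqcup\psi$ is independent over $H$. Thus $\langle K,\Psi\rangle$ is the union of an ω-chain of algebras $\langle H,w_k\rangle$, with $w_k$ finite and independent over $H$. Now use B(3) and 0.2(1).

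(4) For finite $x\subseteq K$, apply (1) with Ψ fresh for $\langle K,Z\rangle$. Then $Z$ is independent over $\langle H,w'\rangle$, so $w'$ is independent over $\langle H,Z\rangle$. Apply (2) to $\langle H,Z\rangle\subseteq\langle K,Z\rangle$. ∎

**Notation.** A *model* is an elementary submodel of $(H(\chi),\in,<^*)$ of size $<\lambda$ containing the data fixed so far. Here χ is large and $<^*$ is a well-ordering. A *chain* is a finite sequence of models, each an element of all the later ones. For a model $N$, put $K^N=\langle K\cap N\rangle$. If $K\in N$ is closed, or standard, then so is $K^N$. Let $X_\alpha$ be the $<^*$-least basis of $G_\alpha$.

The next fact refines [MkSh366, Lemma 1.4].

**Fact D.** *If $K\subseteq D$ are closed and belong to $N$, then every basis $Z$ of $D^N$ over $K^N$ is independent over $K$.*

*Proof.* By B(4), $Z$ is independent over $K^N$. Let $z\subseteq Z$ be finite. Choose a finite $u\subseteq D\cap N$ with $z\subseteq\langle u\rangle$, and a finite independent $x\subseteq K\cap N$ with $u\subseteq\langle x,Z\rangle$.

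For every finite independent $y\subseteq K$ there is a finite $z_y$ such that $y\sqcup z_y$ is independent and $u\subseteq\langle x,z_y\rangle$. Indeed, this holds for $y\in N$, so it holds for all $y$ by elementarity.

Take $y$ with $x\subseteq\langle y\rangle$. By B(1), $F(x\sqcup z)\mid F(x\sqcup z_y)$. Pushing out along $F(x)\to F(y)$ gives $F(y\sqcup z)\mid F(y\sqcup z_y)$. So $y\sqcup z$ is independent. ∎

There are now two cases. **Case 1** is that, for stationarily many δ, some countable subset of $X_\delta$ generates a subalgebra which is not tame. **Case 2** is the negation. In Case 2 we pass to a club containing no such δ.

**Fact E.** *In Case 2 every $G_\delta$ is tame.*

*Proof.* Let $u\subseteq G_\beta$ be finite, with $\beta>\delta$. Take a countable model $N$ containing $u,\delta,\beta$. Both $G_\delta^N$ and $G_\beta^N$ are tame. By C(3) and B(5), the second is free over the first. Apply Fact D. ∎

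**Fact F.** *In Case 2, let $U$ be the union of a chain whose members all contain $\gamma<\lambda$. For every $\beta\le\gamma$, the algebra $\langle G_\beta\cap U\rangle$ is closed and standard, and $G_\beta$ is free over it.*

*Proof.* Induct on the length of the chain. The empty chain is trivial. Let $N$ be the last model, $U'$ the union of the others, and $\beta'=\min(N\cap[\beta,\gamma])$.

If $\beta'>\beta$, then $\beta'$ is a limit ordinal. In either event $G_{\beta'}\cap N=G_\beta\cap N$, so $\langle G_\beta\cap U\rangle$ is standard. Put
$$C=\langle G_\beta\cap U'\rangle,\qquad C'=\langle G_{\beta'}\cap U'\rangle .$$
By induction, there are a basis $W$ of $G_\beta$ over $C$ and a basis $W'\in N$ of $G_{\beta'}$ over $C'$. Put $Z=W'\cap N$. Since $C'\cap N\subseteq C$, we have $\langle G_\beta\cap U\rangle=\langle C,Z\rangle$. This algebra is closed.

Consider pairs $R\subseteq W$, $R'\subseteq W'$ such that
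$$R\subseteq\langle C',R'\rangle,\qquad Z\cap R'\subseteq\langle C,R\rangle .$$
By Facts E and C(2), the algebras $\langle C,R\rangle\subseteq\langle C',R'\rangle\subseteq\langle C',R',Z\rangle$ are tame. Also $Z\setminus R'$ is independent over $\langle C',R'\rangle$. So $\langle C,R,Z\rangle$ is tame by C(4).

Closing under finite supports gives a continuous increasing sequence of such pairs, with countable increments, starting at $(\emptyset,\emptyset)$ and exhausting $W$. By C(3) and 0.2(1), $\langle C,Z\rangle\mid G_\beta$. Apply B(5). ∎

**Main Fact G.** *In Case 2, let $\delta<\gamma<\lambda$, $X=X_\delta$ and $Y=X_{\delta+1}$. Consider a chain whose members contain γ. Suppose exactly one member $Q$ omits δ, and let $U$ be the union of the others. Let $X'\subseteq X$ be countable and $Y'\subseteq Y\cap U$, with*
$$X'\subseteq\langle G_\delta\cap Q\rangle,\qquad X'\cap U\subseteq\langle Y'\rangle .$$
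*If $H=\langle X',Y'\rangle$ is closed, then it is tame.*

*Proof.* Let $\delta'=\min(Q\cap(\delta,\gamma])$. This is a limit ordinal, and $G_{\delta'}\cap Q\subseteq G_\delta$. Let $U'$ and $U''$ be the unions of the models before and after $Q$, respectively.

By Fact F, $G_{\delta'}$ has a basis over $C=\langle G_{\delta'}\cap U'\rangle$. The least such basis $W$ belongs to $Q$. It also belongs to every later model, since $\delta'$ is definable from $Q$ and δ. Therefore
$$K:=\langle G_{\delta'}\cap U\rangle=\langle C,W\cap U''\rangle .$$

Put $A=\langle X\cap U\rangle=\langle G_\delta\cap U\rangle$ and $D=\langle Y\cap U\rangle=\langle G_{\delta+1}\cap U\rangle$. Then $A\subseteq D\subseteq K$ are tame.

We have $G_{\delta'}\cap Q\subseteq\langle C\cap Q,W\cap Q\rangle$, and both $C\cap Q$ and $W\cap Q\cap U''$ lie in $A$. So there is a countable $Z\subseteq(W\cap Q)\setminus U''$ with $X'\subseteq\langle A,Z\rangle$. The set $Z$ is independent over $K$, and $\langle K,Z\rangle$ is tame by C(2). By C(4), both $\langle A,Z\rangle$ and $\langle D,Z\rangle$ are tame.

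Put $X''=X'\setminus U$. The algebra $\langle A,X''\rangle$ is generated by part of $X$, so it is tame. By C(3),
$$A*F(X'')\mid A*F(Z).$$
Pushing out along $A\to D$ gives $D*F(X'')\mid\langle D,Z\rangle$. Since $Y'$ is part of a basis of $D$, the map $F(Y'\sqcup X'')\to\langle D,Z\rangle$ is stably free. Its image is $H$. Apply C(2). ∎

**Fact H.** *Let $A\subseteq D$ be closed and let $p$ be a parameter. Suppose $N$ has least cardinality among the models containing $A,D,p$ for which $D^N$ is not free over $A^N$. Then $\kappa=|N|$ is regular.*

*Proof.* For $N'\prec N$ of smaller size containing these parameters, call $\langle A^N,D\cap N'\rangle$ *good*. Good algebras are free over $A^N$, by Fact D. The assertion is therefore an instance of singular compactness [Sh52]. Since we work over $A^N$, we recall the game proof; see [Ho].

Suppose κ is singular and $\aleph_0\le\mu<\kappa$. In ω rounds, Player I plays subsets of $D\cap N$ of size at most μ. Player II must cover them by an increasing sequence of good algebras, each coming from a model of size μ and each free over its predecessor. This game is determined.

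Given a strategy for I, build a continuous $\mu^+$-chain of such models, each successor covering the strategy's responses to the earlier ones. Its union gives a good algebra. On a club, the members give algebras generated over $A^N$ by parts of one basis, and II wins by playing these. Hence II has a winning strategy.

Take a continuous cofinal sequence of cardinals $\kappa_i<\kappa$ $(i<\operatorname{cf}\kappa)$ above $\operatorname{cf}\kappa$. Play all the corresponding games at once. Let $C^i_k$ be II's winning responses, with bases $W^i_k$ over $A^N$ increasing in $k$. Enumerate $D\cap N$ in type κ, and generators of $C^j_k$ over $A^N$ in type $\kappa_j$. In game $i$, let I ensure that later responses contain:

- $C^j_k$ for all $j<i$;
- the first $\kappa_i$ entries of each enumeration;
- the supports in $W^{i+1}_{k+1}$ of the generators of $C^i_k$.

The algebras $C^i=\bigcup_kC^i_k$ form a continuous chain with union $D^N$. Each $C^i$ is generated over $A^N$ by part of the basis $\bigcup_kW^{i+1}_k$ of $C^{i+1}$. So $D^N$ is free over $A^N$, a contradiction. ∎

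**The λ-set in Case 2.** By 0.2(4), we may assume that
$$E_\emptyset=\{\delta:G_{\delta+1}\text{ is not free over }G_\delta\}$$
is stationary. To each nonempty node ρ we attach closed standard algebras $A_\rho\subseteq D_\rho$ such that:

$(*)$ $D_\rho$ is not free over $A_\rho$. The algebra $A_\rho$ has an independent basis $Z_0\sqcup\dots\sqcup Z_{m-1}$, where $m=\operatorname{lg}\rho$. For each ℓ, the set $Z_{\ne\ell}=\bigcup_{j\ne\ell}Z_j$ extends to a basis $Z_{\ne\ell}\sqcup Y_\ell$ of $D_\rho$.

For $\rho=\langle\delta\rangle$ use $G_\delta\subseteq G_{\delta+1}$. Let $N_{\emptyset,\delta}$ be the generating set $\{g,\varphi_{g,k}:g\in\Gamma_\delta,\ k<\omega\}$.

Given ρ, apply Fact H with a parameter listing ρ and all choices made along it. This gives a model $N_\rho$ of regular size $\lambda_\rho$. If $\lambda_\rho=\aleph_0$, declare ρ final.

Otherwise write $N_\rho$ as a continuous union of smaller models $N_i=N_{\rho,i}$ $(i<\lambda_\rho)$ containing the parameter. Put $A=A_\rho$, $D=D_\rho$, and
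$$A_{\rho^\frown i}=\langle A^{N_{i+1}},D^{N_i}\rangle,\qquad D_{\rho^\frown i}=D^{N_{i+1}} .$$
By minimality, $D^{N_i}$ has a basis $W_i$ over $A^{N_i}$. By Fact D, any such basis is independent over $A$, and so is a basis of $A_{\rho^\frown i}$ over $A^{N_{i+1}}$.

If every $D_{\rho^\frown i}$ were free over $A_{\rho^\frown i}$, we could choose the $W_i$ increasing and continuous. This would contradict the choice of $N_\rho$. The same applies along any club. By 0.2(4), we may therefore assume that $D_{\rho^\frown i}$ is not free over $A_{\rho^\frown i}$ for all $i$ in a stationary set $E_\rho$. These $i$ give the successors of ρ.

The blocks at $\rho^\frown i$ are the sets $Z_\ell\cap N_{i+1}$ together with $W_i$. When $W_i$ is omitted, the rest extends to a basis by $W_{i+1}$. When the ℓ-th old block is omitted, use the basis
$$(Z_{\ne\ell}\cap N_{i+1})\cup W_i\cup(Z_\ell\cap N_i)\cup\big(Y_\ell\cap(N_{i+1}\setminus N_i)\big).$$
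This proves $(*)$ at $\rho^\frown i$.

Next we show that $\lambda_{\rho^\frown i}\le|N_{\rho,i}|$. Take a model $N\supseteq N_i$ of size $|N_i|$ containing $W_{i+1}$ and the parameter for $\rho^\frown i$. Then $D_{\rho^\frown i}$ is free over
$$\langle A^{N_{i+1}},W_{i+1}\cap N\rangle=\langle A_{\rho^\frown i},D_{\rho^\frown i}\cap N\rangle .$$
If $|N|<\lambda_{\rho^\frown i}$, Fact D makes this algebra free over $A_{\rho^\frown i}$, contradicting $(*)$. For $\rho=\emptyset$ argue in the same way, using $\langle\emptyset\rangle$ and $X_{i+1}$ in place of $A^{N_{i+1}}$ and $W_{i+1}$.

We have obtained a λ-set $S$. Shrink it so that it has a fixed height $n$ (see 3.2) and $|N_{\rho,i}|\le i$ for $i\in E_\rho$. Its nodes are then decreasing sequences.

For final η put $H_\eta=A_\eta^{N_\eta}$ and $L_\eta=D_\eta^{N_\eta}$. By B(5), $H_\eta\nmid L_\eta$. Write $\delta=\eta(0)$. For $0<\ell<n$, write $N_\ell^-=N_{\eta\restriction\ell,\eta(\ell)}$ and $N_\ell^+=N_{\eta\restriction\ell,\eta(\ell)+1}$. Set
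$$T=N_\eta\cap\bigcap_{0<\ell<n}N_\ell^+,\qquad X'_\eta=X_\delta\cap T,\qquad Y^\ell_\eta=X_{\delta+1}\cap T\cap N^-_\ell .$$
By induction along η,
$$L_\eta=\langle X_{\delta+1}\cap T\rangle,\qquad H_\eta=\langle X'_\eta,Y^1_\eta,\dots,Y^{n-1}_\eta\rangle .$$

**The λ-set in Case 1.** Take $n=1$, and let $E_\emptyset$ be the stationary set given by the case. For $\eta=\langle\delta\rangle$, choose a countable $X'_\eta\subseteq X_\delta$ and a finite $u_\delta$ which is not tame over $H_\eta=\langle X'_\eta\rangle$. Shrink $E_\emptyset$ so that $u_\delta\subseteq G_\varepsilon$ whenever $\delta<\varepsilon$ belong to it.

Let $L_\eta\supseteq H_\eta\cup u_\delta$ be generated by a countable part of some $X_\beta$. By B(4), $H_\eta\nmid L_\eta$. Define $N_{\emptyset,\delta}$ as in Case 2.

**Fact I.** *In both cases $\mathrm{CP}_n$ holds.*

*Proof.* Fix a final η. The algebra $H_\eta$ has an independent basis $Z_0\sqcup\dots\sqcup Z_{n-1}$ such that each $Z_{\ne\ell}$ extends to a basis of $L_\eta$. In Case 2, this comes from intersecting $(*)$ with $N_\eta$.

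By B(3) and B(4), $\langle Z_{\ne\ell},z\rangle\mid L_\eta$ for every finite $z\subseteq Z_\ell$. In particular, each $Z_\ell$ is infinite. By 0.2(3), $L_\eta*F(\omega)$ witnesses $\mathrm{CP}_n$. ∎

Choose a countable $t^0_\eta\subseteq N_{\emptyset,\eta(0)}$ with $X'_\eta\subseteq\langle t^0_\eta\rangle$, and put $t^\ell_\eta=Y^\ell_\eta$ for $\ell>0$. Let $s^\ell_\eta$ be the set of nonempty finite initial segments of an ω-enumeration of
$$\{\eta\restriction\ell\}\times\big(t^\ell_\eta\cup\{0\}\cup\{\eta(k):\ell<k<n\}\big).$$
Put $s_\eta=\bigcup_\ell s^\ell_\eta$. This family is based on the λ-system in which $B_{\rho^\frown i}$ consists of the finite sequences from $\{\rho\}\times(N_{\rho,i}\cup i)$.

**Fact J.** *The family $\langle s_\eta\rangle$ is almost free.*

*Proof.* Fix $\gamma<\lambda$ and let $I$ be the set of final η with $\eta(0)<\gamma$. All models in this proof contain γ and the whole construction. We first show:

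$(**)$ If $\eta\in I$ and $s_\eta$ is included in the union of a chain, then η belongs to that union.

Suppose not. For each ℓ, some member $Q_\ell$ of the chain contains infinitely many elements of $s^\ell_\eta$. Then $Q_\ell$ includes $t^\ell_\eta$ and contains $\eta(k)$ for every $k\ne\ell$. So it omits $\eta(\ell)$. Thus the $Q_\ell$ are distinct, and only $Q_0$ omits $\delta=\eta(0)$. Discard the other models.

In Case 1, put $\delta'=\min(Q_0\cap(\delta,\gamma])$ and $K=\langle X_{\delta'}\cap Q_0\rangle$. Then $H_\eta\subseteq K\subseteq G_\delta$. Since $\sup(E_\emptyset\cap\delta')\in Q_0$, this supremum is $\delta'$, and so $u_\delta\subseteq G_{\delta'}$.

Write $u_\delta\subseteq\langle x,z\rangle$ with finite $x\subseteq K$ and $z\subseteq X_{\delta'}\setminus Q_0$. Write $x\subseteq\langle H_\eta,w\rangle$ with finite $w\subseteq X_\delta\setminus X'_\eta$. As $w\subseteq G_{\delta'}$, it is tame over $K$. By C(1), $u_\delta$ is tame over $H_\eta$, a contradiction.

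In Case 2, we have $Q_\ell\cap N_\ell^+\subseteq N_\ell^-$ for $\ell>0$. Indeed, an element of $N_\ell^+\setminus N_\ell^-$, together with $\eta\restriction\ell$, defines $\eta(\ell)$.

Put $U=\bigcup_{\ell>0}Q_\ell$ and $Y'=\bigcup_{\ell>0}Y^\ell_\eta\subseteq U$. Any element of $X'_\eta\cap U$ lies in some $T\cap N^-_\ell$. By elementarity, so does its $<^*$-least support in $X_{\delta+1}$. Hence $X'_\eta\cap U\subseteq\langle Y'\rangle$. By Main Fact G, $H_\eta$ is tame. Since $L_\eta$ is also tame, C(3) gives $H_\eta\mid L_\eta$, a contradiction. This proves $(**)$.

Now we prove the following by induction on $|J|$: if $U$ is the union of a chain and $J\subseteq I\setminus U$, then $\langle s_\eta\setminus U:\eta\in J\rangle$ has a countable-to-one choice function.

For countable $J$ this is $(**)$. Otherwise cover $J$ by a continuous increasing sequence of models $N^\xi$ of size $<|J|$, each containing the given chain. Apply the induction hypothesis to $J\cap N^0$. Apply it also to each $J\cap(N^{\xi+1}\setminus N^\xi)$, with $N^\xi$ appended to the chain. The chosen values lie in the pairwise disjoint sets $N^0$ and $N^{\xi+1}\setminus N^\xi$, so the functions can be combined.

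Taking the empty chain and $J=I$ proves the fact. ∎

Facts I and J give (β).

### From (β) to (γ)

Take a system as in Claim 3.3. Its height may have decreased, so we rename it $n$; the principle $\mathrm{CP}_n$ still holds. Let $H\subseteq L$ and the $b_{\ell,k}$ witness it. Put $\mathcal B=\bigcup_\rho B_\rho$.

Let $I$ be a set of final nodes, and let $\bigcup_{\eta\in I}s_\eta\subseteq Y\subseteq\mathcal B$. Define $M(I,Y)$ from $F(Y)$ by attaching a copy of $L$ for each $\eta\in I$, with $b_{\ell,k}$ identified with the $k$-th element of $s^\ell_\eta$. Listings are defined in 3.4.

**Fact K.** *If $I\subseteq I'$, $Y\subseteq Y'$, and $I'\setminus I$ can be listed over $Y$, then $M(I,Y)\to M(I',Y')$ is free.*

*Proof.* Follow the listing. Each copy of $L$ is attached along part of a basis. The remaining elements of $Y'$ are free generators. ∎

For nonfinal ρ and $j\le\lambda_\rho$, put
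$$I(\rho,j)=\{\eta\in S^\rho:\eta(\operatorname{lg}\rho)<j\},\qquad Y(\rho,j)=B_{\rho,j}\cup\bigcup\{B_\tau:\tau\supseteq\rho^\frown i,\ i<j\}.$$
For any node ρ, let $I_\rho$ and $Y_\rho$ be the unions, over $\ell<\operatorname{lg}\rho$, of $I(\rho\restriction\ell,\rho(\ell))$ and $Y(\rho\restriction\ell,\rho(\ell))$. Put
$$M_\rho^-=M(I_\rho,Y_\rho),\qquad M_{\rho,j}=M\big(I_\rho\cup I(\rho,j),\,Y_\rho\cup Y(\rho,j)\big).$$
Let $M_\rho^+=M_{\rho,\lambda_\rho}$ for nonfinal ρ, and $M_\eta^+=M(I_\eta\cup\{\eta\},Y_\eta)$ for final η.

By 3.3(f), 3.5(1) and Fact K, $M_{\rho,j}$ is free over $M_{\rho,i}$ whenever $i<j<\lambda_\rho$ and $i\notin E_\rho$. Taking direct limits, all maps $M_{\rho,i}*F(U)\to M^+_\rho*F(U)$ are injective. In particular, $M=M_\emptyset^+$ is almost free, as witnessed by $M_\alpha=M_{\emptyset,\alpha}$.

**Fact L.** *$M_\rho^-\nmid M_\rho^+$ for every ρ.*

*Proof.* First let η be final. For $\ell=0,\dots,n-1$ in turn, list $I(\eta\restriction\ell,\eta(\ell))$ over $s^\ell_\eta$ by 3.5(1). Its hypothesis holds: above each relevant successor of $\eta\restriction\ell$, at most one ν has $s^\ell_\nu=s^\ell_\eta$, and none does if $\ell=n-1$.

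Together these give a listing of $I_\eta$ over $s_\eta$. So $M_\eta^-$ is free over $F(s_\eta)=H$ and retracts onto it. The pushout of $M_\eta^-\to M_\eta^+$ along this retraction is $H\to L$. Hence $M_\eta^-\nmid M_\eta^+$.

Now proceed by downward induction. Suppose ρ is nonfinal and $M_\rho^+*F(U)$ has a basis $Z$ over $M_\rho^-$, with $|U|=\lambda_\rho$. Filter $U$ by smaller sets $U_i$. For $i$ in a club, $M_{\rho,i}*F(U_i)$ is generated over $M_\rho^-$ by part of $Z$.

Take $i<j$ in this club with $i\in E_\rho$. Then $M^-_{\rho^\frown i}=M_{\rho,i}\mid M_{\rho,j}$. Also $M^+_{\rho^\frown i}\mid M_{\rho,i+1}\mid M_{\rho,j}$. By 0.2(2), this contradicts the induction hypothesis. ∎

Thus $M$ is essentially non-free. Moreover, for $\alpha<\beta$ we have $M_\alpha\mid M_\beta$ if and only if $\alpha\notin E_\emptyset$. So $M$ determines $E_\emptyset$ modulo clubs. Splitting $E_\emptyset$ into λ stationary sets and using their nonempty unions gives $2^\lambda$ non-isomorphic algebras.

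It remains to prove the next fact. Its choice of nodes is that of [Sh521, Main Fact L].

**Fact M.** *If $0<\alpha\notin E_\emptyset$, then $M_\alpha$ is a retract of $M$.*

*Proof.* Put $\ell_0=0$ and $\ell_{p+1}=k(\ell_p)$, stopping at $\ell^*=\ell_q$ with $k(\ell^*)=n$. We define *active* nodes σ and ordinals $j_\sigma\in\lambda_\sigma\setminus E_\sigma$.

The root is active, with $j_\emptyset=\alpha$. Suppose σ is active of length $\ell_p$, where $p<q$. Declare active every $\tau\supseteq\sigma$ of length $\ell_{p+1}$ with $\tau(\ell_p)>j_\sigma$. By 3.3(f), choose a successor ordinal $j_\tau$ such that
$$\eta\in S^\tau\ \text{ and }\ \eta(\ell_{p+1})>j_\tau\quad\Longrightarrow\quad s^{\ell_p}_\eta\cap B_{\sigma,j_\sigma}=\emptyset .$$
Let $I_1$ and $Y_1$ be the unions of $I(\sigma,j_\sigma)$ and $Y(\sigma,j_\sigma)$ over the active nodes. Put $Y_2=\mathcal B\setminus Y_1$. Then:

- (i) If $\eta\notin I_1$, then $s_\eta\cap Y_1$ is a finite initial segment of $s^{\ell^*}_\eta$.
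- (ii) If $\eta\in I_1$, then $s^{\ell^*}_\eta\subseteq Y_1$. The set $I_1\setminus I(\emptyset,\alpha)$ can be listed over $Y(\emptyset,\alpha)\cup Y_2$.

For (i), every $\sigma=\eta\restriction\ell_p$ is active and satisfies $\eta(\ell_p)>j_\sigma$. So $s_\eta$ can meet $Y_1$ only in the corresponding sets $B_{\sigma,j_\sigma}$. The intersection is empty for $p<q$ and finite for $p=q$.

The first part of (ii) holds because active nodes have length at most $\ell^*$. For the second, take the active $\sigma\neq\emptyset$ in order of length, and list each $I(\sigma,j_\sigma)$ by 3.5(1). The branches used lie in $Y(\sigma,j_\sigma)$. That set meets neither $Y(\emptyset,\alpha)\cup Y_2$ nor any $s_\nu$ from an earlier piece.

Fix $e\in M_\alpha$. Let $Y_2'$ be the part of $Y_2$ lying in the sets $B_\rho$ with $\operatorname{lg}\rho\ne\ell^*$. By (ii) and Fact K, there is a homomorphism
$$h:M(I_1,Y_1\cup Y_2')\to M_\alpha$$
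which is the identity on $M_\alpha$ and has value $e$ on $Y_2'$.

For $\eta\notin I_1$, use (i) and $\mathrm{CP}_n$ to choose $h_\eta:L\to M_\alpha$ as follows. It has value $e$ on every block other than $\ell^*$, and it agrees with $h$ on $s_\eta\cap Y_1$. Make the choice depend only on the finite set $s_\eta\cap Y_1$.

If $\eta,\nu\notin I_1$ share an element of $Y_2\setminus Y_2'$, then $s_\eta\cap Y_1=s_\nu\cap Y_1$, and so $h_\eta=h_\nu$. Thus all these maps are compatible. Sending unused generators to $e$ gives the retraction. This finishes the proof of 1.2. ∎

**1.3 Conclusion.**

1. *If $\mathcal V$ has a non-free algebra which is almost free in λ, then it has one which is also λ-proj-separable.*
2. *For a variety with countable vocabulary, the class of regular λ satisfying 1.2(α) depends only on $\{n:\mathrm{CP}_n\text{ holds}\}$.*

*Proof.* Part (2) is immediate from 1.2. For (1), it remains to treat an essentially free example $G=\bigcup G_\alpha$. Let $Z$ be a basis of $G*F(U)$, where $|U|=\lambda$, and filter $U$ by smaller sets $U_\alpha$. On a club, $\langle G_\alpha,U_\alpha\rangle$ is generated by part of $Z$, so it is a retract of $G*F(U)$. Sending $U$ into $G_\alpha$ retracts it further onto $G_\alpha$. So $G$ itself is λ-proj-separable. ∎

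## §2 From retracts to free factors

Theorem 2.2 of [Sh521] obtains free factors by assuming a strengthened construction principle. We derive a sufficient strengthening from $\mathrm{CP}_1$ in two situations.

**2.1 Definition.**

1. A witness to $\mathrm{CP}_n$ *splits* if, for every finite set $J$ of the $b$'s, we can write $L=F(J)*L_J$ with all the other $b$'s in $L_J$. It suffices to check cofinally many $J$. This is a variant of [Sh521, 2.1(3)(iii)].
2. A *quasigroup term* is a term $x\cdot y$ such that both $\{x,x\cdot y\}$ and $\{x\cdot y,y\}$ are bases of $F(x,y)$.

All nontrivial varieties of groups, loops, rings, Lie algebras and modules have a quasigroup term. So do Boolean algebras.

**2.2 Theorem.** *Assume 1.2(α). If $\mathcal V$ has a quasigroup term, or if $\mathrm{Sys}_1(\lambda)$ holds, then the algebras in 1.2(γ) can be taken λ-separable.*

*Proof.* By 1.2, it is enough to prove the following three facts.

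**Fact A.** *If the witness used to build $M$ splits, then $M_\alpha$ is a free factor of $M$ for $0<\alpha\notin E_\emptyset$.*

Use the notation of Fact M. By (ii),
$$M(I_1,\mathcal B)=M_\alpha*F(Y_2)*F(Z)$$
for some $Z$. For $\eta\notin I_1$, let $J$ be the finite set of $b$'s corresponding to $s_\eta\cap Y_1$. Attaching $L=F(J)*L_J$ amounts to attaching $L_J$ along generators in $Y_2$. Let $M'$ result from making all these attachments to $F(Y_2)$. Then $M=M_\alpha*F(Z)*M'$.

**Fact B.** *If $\mathrm{CP}_1$ holds, it has a witness which splits.*

Let $H=\langle b_k:k<\omega\rangle\subseteq L$ be a witness. Choose bases $\{b_0,\dots,b_{k-1}\}\sqcup Y_k$ of $L$. Let $P_k$ be a $k$-tuple of new variables, and put $L'=L*F(P_1,P_2,\dots)$.

Define $\varepsilon_k:L\to L'$ recursively. The map $\varepsilon_0$ is the inclusion. The map $\varepsilon_{k+1}$ agrees with $\varepsilon_k$ on $Y_{k+1}$ and sends $(b_0,\dots,b_k)$ to $P_{k+1}$. Put $d_k=\varepsilon_k(b_k)$. Comparing bases gives
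$$\varepsilon_k(L)*F(P_{k+1})=F(P_k,d_k)*\varepsilon_{k+1}(L).$$
By induction, each $\varepsilon_k$ is an embedding and
$$L'=F(P_j,d_j:j<k)*\varepsilon_k(L)*F(P_j:j>k).$$
The product of the last two factors is free, and it contains $P_j$ and $d_j$ for all $j\ge k$.

It remains to show that $H'=F(P_k,d_k:k<\omega)$ satisfies $H'\nmid L'$. Map $H'$ onto $H$ by $d_k\mapsto b_k$ and $P_k\mapsto(b_0,\dots,b_{k-1})$. The pushout is $L'$ modulo the relations $P_k=(d_0,\dots,d_{k-1})$.

By induction on $k$, these relations are equivalent to the relations $P_k=(b_0,\dots,b_{k-1})$, since either set makes every $\varepsilon_k$ equal to $\varepsilon_0$. So the pushout is $H\to L$. By 0.2(1), $H'\nmid L'$.

**Fact C.** *With a quasigroup term, $\mathrm{CP}_1$ gives a splitting witness to every $\mathrm{CP}_n$.*

Let $H=F(h_k:k<\omega)\subseteq L$ be a splitting witness to $\mathrm{CP}_1$. The iterated product $t(x_0,\dots,x_{n-1})$ can replace any one $x_\ell$ in the basis $\{x_0,\dots,x_{n-1}\}$.

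Embed $H$ in $H'=F(b_{\ell,k}:\ell<n,\ k<\omega)$ by $h_k\mapsto t(b_{0,k},\dots,b_{n-1,k})$. Let $H'\to L'$ be the pushout of $H\to L$. For each ℓ,
$$L'=L*F(b_{j,k}:j\ne\ell,\ k<\omega).$$
Replacing $h_0,\dots,h_{m-1}$ by $b_{\ell,0},\dots,b_{\ell,m-1}$ gives the required bases. If $L=F(h_k:k<m)*L_m$ is a splitting, then
$$L'=F(b_{j,k}:j<n,\ k<m)*\big(L_m*F(b_{j,k}:j>0,\ k\ge m)\big)$$
is one too. Finally, $H$ is a retract of $H'$, and pushing out along a retraction recovers $H\to L$. So $H'\nmid L'$. ∎

**2.3 Conclusion.** *Let $R$ be any ring which is not left perfect. The following are equivalent.*

1. *There is a non-free λ-free abelian group of cardinality λ.*
2. *There is a non-free λ-free group of cardinality λ.*
3. *There is a non-projective left $R$-module which is almost free in λ.*
4. *Some variety with fewer than λ operations satisfies 1.2(α).*

*When they hold, each of (1)–(3) has $2^\lambda$ non-isomorphic λ-separable examples.*

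*Proof.* Groups and abelian groups satisfy $\mathrm{CP}_1$. Take $b_k=y_ky_{k+1}^{-2}$ in $F(y_k:k<\omega)$; killing the $b_k$ gives $\mathbb Z[1/2]$. Left $R$-modules satisfy $\mathrm{CP}_1$ because $R$ is not left perfect (see [EM] and [MkSh366, §1]).

By Fact C, these three varieties satisfy every $\mathrm{CP}_n$. Essentially free means free in the first two, and projective in the third. By 1.2, each of (1)–(4) is equivalent to $\mathrm{Sys}_n(\lambda)$ holding for some $n$. Apply 2.2. ∎

**2.4 Discussion.** Conclusion 2.3 contains the main theorem of [Sh521]. The implication (1)⇒(2) is from [Sh161]. Its converse cannot be obtained simply by abelianizing, since a non-free almost free group can have free abelianization [Bi]. For (1)⇔(3), compare Problem A.1 of [EM], which asks whether $\mathrm{Inc}'(R)=\mathrm{Inc}(\mathbb Z)$ for every such $R$.

Ladders on a non-reflecting stationary set of ordinals of cofinality ω witness $\mathrm{Sys}_1(\lambda)$. So 2.2 applies to every $\mathcal V$ whenever λ has such a set, in particular when $\lambda=\aleph_1$. To remove the extra hypothesis of 2.2 altogether, it would suffice to show that $\mathrm{CP}_n$ always has a splitting witness. We leave this open for $n\ge2$.

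## §3 Appendix: λ-systems of a given height

The material here is a version of Shelah's normalization and reshuffling of λ-systems; see [Sh161, §3], [Sh521, §3] and [EM, VII.3A]. We include proofs because it matters that the height does not increase.

**3.1 Definition.**

1. A *λ-set* is a tree $S$ of finite sequences of ordinals, with cardinals $\lambda_\rho$ that start at $\lambda_\emptyset=\lambda$ and strictly decrease along branches. Final nodes have $\lambda_\eta=\aleph_0$. For nonfinal ρ, the cardinal $\lambda_\rho$ is regular and uncountable, and $E_\rho=\{i:\rho^\frown i\in S\}$ is a stationary subset of it. The *height* is $n$ if all final nodes have length $n$.
2. $S^\rho$ is the set of final nodes extending ρ. A set is *null above* a final η if it omits η. It is null above a nonfinal ρ if it is null above $\rho^\frown i$ for all but nonstationarily many $i\in E_\rho$. Otherwise it is *positive*. If a set is positive above the root, we can shrink $S$, keeping the cardinals, so that all final nodes lie in it.
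3. A *λ-system* adds sets $B_{\rho^\frown i}$, increasing and continuous in $i\in E_\rho$, with $\lambda_{\rho^\frown i}\le|B_{\rho^\frown i}|<\lambda_\rho$. A family $\langle s_\eta:\eta\in S^\emptyset\rangle$ is *based* on it if $s_\eta\subseteq\bigcup_\ell B_{\eta\restriction(\ell+1)}$.
4. An indexed family of countable sets is *free* if it has a countable-to-one choice function. It is *almost free* if all subfamilies of smaller cardinality are free.
5. A *branch* is the set of nonempty finite initial segments of an ω-sequence.

Replacing $s$ by $s\times\omega$ converts (4) to the usual definition by one-to-one choice functions. So $\mathrm{Sys}_n(\lambda)$ is the condition used in [MkSh366]. By [Sh52], an almost free family of countable sets of singular cardinality is free.

Note that a branch is either included in a given downward closed set or meets it in a finite set. Note also that moving the values of a countable-to-one choice function up their branches keeps it countable-to-one.

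**3.2 Claim.**

1. *The sets null above ρ form a σ-ideal.*
2. *If θ is regular and differs from $\lambda_\sigma$ for all nonfinal $\sigma\supseteq\rho$, then every map $S^\rho\to\theta$ is bounded on a positive set.*
3. *If $g(\eta)\in\bigcup_{\ell\ge\operatorname{lg}\rho}B_{\eta\restriction(\ell+1)}$ on a set positive above ρ, then $g$ is not countable-to-one.*

*Proof.* Parts (1) and (2) follow by induction on $\lambda_\rho$. In (2), take a supremum of the bounds if $\lambda_\rho<\theta$. If $\lambda_\rho>\theta$, make the bound constant on a stationary set.

For (3), shrink so that ℓ is fixed, and fix a node σ of length ℓ. Choose one final node above each $\sigma^\frown i$. By Fodor's lemma, $g$ is constant on stationarily many of these. ∎

**3.3 Claim.** *If $\mathrm{Sys}_r(\lambda)$ holds, there is a λ-set $S$ of height $n\le r$, with all entries limit ordinals, and there are sets $s_\eta=\bigcup_{\ell<n}s^\ell_\eta$ with the following properties.*

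- (a) *For nonfinal ρ there is a continuous chain of downward closed sets $B_{\rho,\alpha}$ $(\alpha\le\lambda_\rho)$. It starts at $\emptyset$, and $|B_{\rho,\alpha}|<\lambda_\rho$ for $\alpha<\lambda_\rho$. The sets $B_\rho=B_{\rho,\lambda_\rho}$ are pairwise disjoint. Each $s^\ell_\eta$ is a branch included in $B_{\eta\restriction\ell,\eta(\ell)}$.*
- (b) *For each ℓ, either $\lambda_{\eta\restriction(\ell+1)}=\eta(\ell)$ for all η, or this cardinal is independent of η and less than $\eta(\ell)$.*
- (c) *If $I\subseteq S^\rho$, where ρ is nonfinal and $|I|<\lambda_\rho$, then $\langle\bigcup_{\ell\ge\operatorname{lg}\rho}s^\ell_\eta:\eta\in I\rangle$ is free.*
- (d) *There are $k(\ell)\in(\ell,n]$ with $\operatorname{cf}\eta(\ell)=\lambda_{\eta\restriction k(\ell)}$ for all η. We fix increasing continuous cofinal maps $c_{\rho^\frown\delta}:\operatorname{cf}\delta\to\delta$. Put $c^\ell_\eta=c_{\eta\restriction(\ell+1)}(\eta(k(\ell)))$ if $k(\ell)<n$, and $c^\ell_\eta=0$ otherwise.*
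- (e) *If $s^\ell_\eta$ meets $s^\ell_\nu$, then η and ν agree outside coordinate ℓ, and $c^\ell_\eta=c^\ell_\nu$.*
- (f) *Let $\alpha<\eta(\ell)$. The set $s^\ell_\eta\cap B_{\eta\restriction\ell,\alpha}$ is finite if $k(\ell)=n$, and empty if $c^\ell_\eta\ge\alpha$. In particular, $\{\nu:s^\ell_\nu\subseteq B_{\eta\restriction\ell,\alpha}\}$ is null above $\eta\restriction(\ell+1)$.*
- (g) *If the first alternative of (b) holds at $\ell=\operatorname{lg}\rho$, then every limit $\gamma<\lambda_\rho$ has a club disjoint from $E_\rho$. For $\gamma\in E_\rho$, the range of $c_{\rho^\frown\gamma}$ is such a club.*

*Proof.* **Step 1: the tree.** Replace each of the at most $r$ nonempty parts of a set in the given family by the branch of an enumeration of that part. The resulting family is almost free. It is not free, by 3.2(3).

Consider any non-free almost free family $\langle v_j:j\in J\rangle$ of nonempty unions of at most $r$ branches. Its size κ is regular and uncountable. Filter $J$ by smaller sets $J_i$, with $J_0=\emptyset$, and put $C_i=\bigcup_{j\in J_i}v_j$.

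For each $j\notin J_i$ having a branch included in $C_i$, discard all such branches and call the remainder $v^i_j$. Let $E$ be the set of $i$ for which these remainders have a non-free subfamily of size $<\kappa$.

The set $E$ is stationary. Otherwise take a club containing $0$ and avoiding $E$. For consecutive points $i<i'$ of it, the family indexed by $J_{i'}\setminus J_i$ has a countable-to-one choice function on branches not included in $C_i$. This uses $i\notin E$ for the sets that lose a branch, and almost freeness for the others. Moving the values up puts them in $C_{i'}\setminus C_i$. The whole family would then be free.

Let $i\in E$. If some $v^i_j$ is empty, make $i$ a final node labelled by $j$. Otherwise choose a non-free subfamily of the remainders of least size, and repeat the construction above $i$. Its members have at most $r-1$ branches.

This subfamily has size at most $|C_i|+\aleph_0$. To see this, take a countable-to-one choice function for the corresponding sets $v_j$. The indices whose values lie outside $C_i$ give a free family of remainders, so the other indices give a non-free one.

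Restrict $E$ to a club of limit ordinals so that the chosen subfamilies are disjoint, and so that a fixed injection $\bigcup_iC_i\to\kappa$ maps $C_i$ into $i$.

The recursion gives a λ-set with distinct labels on its final nodes and with $\lambda_{\rho^\frown i}\le i$. Shrink it to a fixed height $n\le r$. Let $a^\ell_\eta\subseteq\eta(\ell)$ be the image, under the injection at $\eta\restriction\ell$, of the branches discarded from the label of η at step ℓ. Then (c) holds for the countable sets $\{\eta\restriction\ell\}\times a^\ell_\eta$.

**Step 2: cofinalities.** Treat each ℓ in turn. By 3.2(1), we can shrink so that either (d) holds at ℓ, or $\operatorname{cf}\eta(\ell)$ always differs from all $\lambda_{\eta\restriction k}$ with $\ell<k\le n$.

In the latter case, $\operatorname{cf}\eta(\ell)$ is uncountable and $\lambda_{\eta\restriction(\ell+1)}<\eta(\ell)$. Use 3.2(2) and Fodor's lemma to shrink further. We obtain, for each ρ of length ℓ, one ordinal $\alpha_\rho<\lambda_\rho$ bounding all $a^\ell_\eta$ and $\lambda_{\eta\restriction(\ell+1)}$ for $\eta\in S^\rho$. Reindex the successors of ρ by the ordinals of cofinality ω in $(\alpha_\rho,\lambda_\rho)$. This gives $k(\ell)=n$ and preserves the earlier requirements.

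Repeated use of 3.2(1) and Fodor's lemma now gives (b).

Consider (g). If γ is regular and uncountable and $E_\rho\cap\gamma$ is stationary, then the nodes above $\rho^\frown\delta$, for $\delta<\gamma$, form a γ-set. This contradicts (c) and 3.2(3). Every other limit γ has a club containing no regular uncountable cardinal. Choose the maps $c$ accordingly.

**Step 3: branches.** Let $s^\ell_\eta$ be the branch of a sequence whose first entry is
$$\big(\eta\restriction\ell,\ \langle\eta(k):\ell<k<n\rangle,\ c^\ell_\eta\big).$$
Its other entries enumerate $a^\ell_\eta$, together with a countable cofinal subset of $\eta(\ell)$ if $k(\ell)=n$.

Let $B_{\rho,\alpha}$ consist of the nonempty finite sequences of this shape with first component ρ and all other ordinals below α. Properties (a), (e) and (f) are immediate. Property (c) persists: choose an initial segment ending in the ordinal previously chosen. ∎

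**3.4 Definition.** A set $I$ of final nodes *can be listed over* $Y$ if it has a well-ordering in which each η has a branch $s^\ell_\eta$ meeting $Y\cup\bigcup_{\nu<\eta}s_\nu$ in a finite set. We say that the listing *uses* these levels ℓ.

**3.5 Claim.** *Take a system as in 3.3, and a node ρ of length $m$.*

1. *Suppose ρ is nonfinal, $W\subseteq E_\rho$ is bounded, and $Y\subseteq B_\rho$ is downward closed. Suppose $\{\eta:s^m_\eta\subseteq Y\}$ is null above $\rho^\frown\delta$ for each $\delta\in W$. Then $\bigcup_{\delta\in W}S^{\rho^\frown\delta}$ can be listed over $Y$ using levels $\ge m$.*
2. *Every null subset of $S^\rho$ can be listed over $\emptyset$ using levels $\ge m$.*

*Proof.* Use downward induction on $m$. The case $m=n$ is trivial.

First we derive (2) from (1). Take a club containing $0$ such that the given set is null above $\rho^\frown\gamma$ for its members $\gamma\in E_\rho$. Go through consecutive points $\gamma<\gamma'$ in order. List the part with $\eta(m)=\gamma$ by the induction hypothesis. Then list the part with $\gamma<\eta(m)<\gamma'$ by (1), over $B_{\rho,\gamma}$.

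For (1), we use the following observation.

$(\dagger)$ Let $\sigma\supsetneq\rho$, let $Y'\subseteq B_\rho$ be downward closed, and suppose $\{\eta:s^m_\eta\subseteq Y'\}$ is null above σ. Then $S^\sigma$ can be listed over $Y'$ using level $m$ and levels $\ge\operatorname{lg}\sigma$.

Indeed, list the null set first, by induction. The remaining nodes can use level $m$, since the level-$m$ branches above σ are pairwise disjoint by (e).

Write $c_\delta$ for $c_{\rho^\frown\delta}$. We treat the two alternatives of (b) separately.

**Case (i): $\lambda_{\rho^\frown\delta}=\delta$.** Here $k(m)=m+1<n$. We claim that every bounded subset of $E_\rho$ has a well-ordering in which a tail of each $c_\delta$ avoids the ranges of all the earlier maps.

Induct on the supremum γ of the subset. Take the club in γ given by (g). Put γ first if it belongs to the subset. Then take the complementary intervals of the club in increasing order, ordering each by induction. This proves the claim.

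Order $W$ in this way. For $\eta\supseteq\rho^\frown\delta$ with $\eta(m+1)$ large, (e) shows that $s^m_\eta$ misses all branches belonging to earlier members of $W$. So we can apply $(\dagger)$ to each δ in turn, adding the earlier level-$m$ branches to $Y$.

**Case (ii): $\lambda_{\rho^\frown\delta}$ is constant.** By (c), there is a countable-to-one choice function $g$ on the nodes in question, using levels $\ge m$. By 3.2(3), it uses level $m$ outside a null set above each $\rho^\frown\delta$. Move its values up and out of $Y$ whenever possible.

It is enough to prove the following statement for all $t$, all $W'\subseteq W$, and all downward closed $Y'\subseteq B_\rho$.

$(\ddagger)$ Suppose that, for $\delta\in W'$, the nodes $\sigma_\delta=\rho^\frown\delta^\frown t$ belong to $S$ and have length $k\le k(m)$. Suppose $\{\eta:g(\eta)\notin s^m_\eta\setminus Y'\}$ is null above each $\sigma_\delta$. Then $\bigcup_{\delta\in W'}S^{\sigma_\delta}$ can be listed over $Y'$ using level $m$ and levels $\ge k$.

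We use downward induction on $k$. By (b), $\theta=\lambda_{\sigma_\delta}$ does not depend on δ.

Draw an arrow $\delta\to\delta'$ if $g(\nu)\in s^m_\eta$ for some $\eta\supseteq\sigma_\delta$ and $\nu\supseteq\sigma_{\delta'}$. At most θ arrows leave each point. So $W'$ is a continuous union of sets closed under arrows, with increments of size at most θ. Adding the earlier level-$m$ branches to $Y'$ preserves the hypothesis on each increment. We may therefore assume $|W'|\le\theta$.

Suppose $k=k(m)$, so that $\operatorname{cf}\delta=\theta$. Order $W'$ in type at most θ. If $k=n$, each node has finitely many predecessors. Their level-$m$ branches differ from its own by (f), so this order is a listing. If $k<n$, then for all large $j<\theta$, the ordinal $c_\delta(j)$ differs from $c_{\delta'}(j)$ for every earlier $\delta'$. Apply (e) and $(\dagger)$ as in Case (i).

Suppose $k<k(m)$. Filter $W'$ by sets $W_\xi$ $(\xi<\theta)$ of size $<\theta$, with $W_0=\emptyset$. By diagonal intersection, there is a club $C\ni0$ such that the exceptional set is null above $\sigma_\delta{}^\frown\xi$ whenever $\xi\in C\cap E_{\sigma_\delta}$ and $\delta\in W_\xi$. Put
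$$I_\xi=\{\eta\in S^{\sigma_\delta}:\delta\in W_\xi,\ \eta(k)<\xi\}.$$
These sets form a continuous chain covering all the nodes in question.

For consecutive $\xi<\xi'$ in $C$, extend the listing from $I_\xi$ to $I_{\xi'}$ in two steps.

First list the nodes with $\delta\in W_\xi$ and $\eta(k)=\xi$, using $(\ddagger)$ for $t^\frown\xi$. By (e), the branches used miss those of $I_\xi$.

Then, for each $\delta\in W_{\xi'}$, list the remaining nodes of $I_{\xi'}$ above $\sigma_\delta$ by part (1) at $\sigma_\delta$. Work over $B_{\sigma_\delta,\xi}$ if $\delta\in W_\xi$, and over $\emptyset$ otherwise. The hypothesis of (1) holds by (f).

This proves $(\ddagger)$. Taking $t$ empty, $W'=W$ and $Y'=Y$ gives (1). ∎
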